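\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title[Minimal regularity on hypersurfaces and complete intersections]{Minimal Castelnuovo-Mumford regularity on smooth hypersurfaces and on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cioffi, Lella, Marinari and Roggero computed the minimal Castelnuovo-Mumford regularity of a projective scheme with a given Hilbert polynomial, and showed that it is attained together with a minimal Hilbert function. We extend their theorems, with closed formulas, to schemes that must lie on a smooth hypersurface of given degree and have at most half its dimension. The minimum is always attained on the Fermat hypersurface. The range is optimal: above the middle dimension, the minimal Hilbert function can force the regularity to exceed its minimum by an arbitrarily large amount. The method also covers hypersurfaces with a singular locus of bounded dimension and, in every dimension, complete intersections of given degrees.
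\end{abstract}

\keywords{Castelnuovo-Mumford regularity, Hilbert polynomial, minimal function, smooth hypersurface, complete intersection}
\maketitle

\section*{Introduction}

We study the Castelnuovo-Mumford regularity $\reg(X)$ of closed subschemes $X\subset\PP^n$ with a given Hilbert polynomial $p(z)$, over an algebraically closed field $K$ of characteristic zero.

Answering a question of Ballico, Cioffi, Lella, Marinari and Roggero \cite{CLMR} computed the least value of $\reg(X)$ by a recursive procedure. Their Theorem~A says that, once the regularity $\varrho$ of the Hilbert function is also fixed, a single scheme minimizes both the Hilbert function and $\reg(X)$. Their Theorem~B describes how the minimum depends on $\varrho$. Caviglia and Sbarra \cite{CS1} removed the hypothesis on the characteristic. Murai \cite{Mu} had characterized the Hilbert functions of ideals of bounded regularity, and by \cite{Mu,Ci} the regularities that occur with a given Hilbert function form an interval.

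In these results the ambient space is a projective space. We ask for the minimum when $X$ must lie on a smooth hypersurface, or on a complete intersection, of given degrees. The answer does change: for $p(z)=21z-49$ the minimum is $6$ in $\PP^4$ and $8$ on a smooth quadric of $\PP^4$ (Example \ref{ex:quadric}). Generic initial ideals, on which \cite{CLMR,Mu,Ci} rest, lose the constraint on the ambient space. For complete intersections, bounds in the opposite direction are given in \cite{CS2}.

Let $N=n+1$, $S=K[x_1,\dots,x_N]$ and $1\le c\le n$. We fix a set $\Y$ of ambient schemes, a member $F\in\Y$ and a ring $B$, of one of the following two kinds.
\begin{itemize}
\item[(H)] $\Y$ is a set of hypersurfaces of degree $d$ whose singular loci have dimension at most $N-2c$, where $\dim\emptyset=-1$. It contains $F=\{x_1^d+\dots+x_\sigma^d=0\}$, where $\sigma\in\{2c-1,2c\}$ and $\sigma\le N$. We set $B=S/(x_c^d)$.
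\item[(CI)] $\Y$ is a set of complete intersections of degrees $2\le d_1\le\dots\le d_c$. It contains $F=\Proj B$, where $B=S/(x_1^{d_1},\dots,x_c^{d_c})$.
\end{itemize}
The main example is the set of all smooth hypersurfaces of degree $d$. Here $c=\lceil N/2\rceil$, $F$ is the Fermat hypersurface, and $n-c=\lfloor (n-1)/2\rfloor$. Projective space is case (H) with $c=d=1$.

A \emph{$\Y$-scheme} is a non-empty closed subscheme of a member of $\Y$. Let $S(p,\varrho)$ be the set of $\Y$-schemes with Hilbert polynomial $p$ whose Hilbert function has regularity $\varrho$. We write $m_p$, $m_p^\varrho$ and $m_u$ for the least regularity of a $\Y$-scheme that has Hilbert polynomial $p$, belongs to $S(p,\varrho)$, or has Hilbert function $u$, respectively. If $u$ has polynomial $p$ and regularity $\varrho$, put $\varepsilon_u=1$ when $\varrho\ge1$ and $u(\varrho-1)>p(\varrho-1)$, and $\varepsilon_u=0$ otherwise.

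\begin{thmA}
Let $\deg p\le n-c$ and $S(p,\varrho)\ne\emptyset$.
\begin{enumerate}[(i)]
\item $S(p,\varrho)$ contains a subscheme of $F$ that has both the least Hilbert function and the least Castelnuovo-Mumford regularity in $S(p,\varrho)$.
\item The Hilbert function $u$ of any scheme in $S(p,\varrho)$ satisfies
\[
m_u=\max\{m_p,\ \varrho+1+\varepsilon_u\}.
\]
\item The regularities of the $\Y$-schemes with Hilbert function $u$ form an interval, and all of them occur on $F$.
\end{enumerate}
\end{thmA}

Part (ii) contains the analogue of \cite[Theorem B]{CLMR} (Corollary \ref{cor:B}) and reduces everything to $m_p$. To compute $m_p$, order lexicographically, with $x_1>x_2>\cdots$, the non-zero monomials of $B$ of degree $t$ in $x_1,\dots,x_{N-i}$. Let $\gamma_{i,t}(h)$ be the number of monomials not divisible by $x_{N-i}$ among the $h$ smallest ones. Write $\Delta p(z)=p(z)-p(z-1)$.

\begin{thmB}
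Let $p\neq0$ be an integer-valued polynomial of degree at most $n-c$, and let $t\ge0$. There is a $\Y$-scheme with Hilbert polynomial $p$ and regularity at most $t+1$ if and only if
\begin{equation}\tag{$G_t$}
\begin{gathered}
0\le p(t)\le\dim B_t,\\
0\le\Delta^{i+1}p(t)\le\gamma_{i,t}\big(\Delta^ip(t)\big)\quad\text{for }0\le i\le n-c.
\end{gathered}
\end{equation}
The regularity can be exactly $t+1$ if and only if, in addition, one of the bounds by $\gamma_{i,t}$ is strict. In both cases the scheme can be chosen in $F$. In particular, $m_p=1+\min\{t\ge0:(G_t)\text{ holds}\}$.
\end{thmB}

Thus $m_p$ is a lower bound on every smooth hypersurface of degree $d$, and the Fermat hypersurface attains it. A quadric of rank $\sigma$ is projectively equivalent to $F$, so the theorems are exact on each individual quadric. In case (CI) the condition $\deg p\le n-c$ is automatic. For smooth hypersurfaces it cannot be dropped.

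\begin{thmC}
Let $(n-1)/2<r\le n-3$, $a\ge2$ and $d\ge(r+2)\binom{a+1}2$. Let $\Y$ be a set of smooth hypersurfaces of degree $d$ that contains the Fermat hypersurface. There are $p$ of degree $r$ and $\varrho$ such that $S(p,\varrho)$ has a least Hilbert function, and every $\Y$-scheme with that function has regularity at least $m_p^\varrho+\binom a2$.
\end{thmC}

We do not determine $m_p$ above the middle dimension. Case (H) uses only classical results. In case (CI), the lower bounds on members of $\Y$ other than $F$ use the Eisenbud-Green-Harris conjecture in characteristic zero, proved in the preprint \cite{OAI}.

The inequalities $(G_t)$ come from a restriction theorem in the style of Green \cite{Gr}, applied to all the generic linear sections of the ambient scheme. This needs an auxiliary bound on the growth of Hilbert functions, which we prove in full for hypersurfaces. For the converse we build monomial ideals of $B$ that are analogues of those of Mall \cite{Ma} and Murai \cite{Mu}. We move them to $F$, without changing the regularity, by a periodic version of Hartshorne's distractions \cite{Ha}.

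Sections 1 and 2 collect facts on lex-segments and generic sections, and Section 3 proves the growth bound. Section 4 describes the lifting to $F$, and Section 5 the minimal functions. Theorems A and B are proved in Section 6, and Theorem C in Section 7. The appendix contains two computations.

\section{General setting}

Let $T$ be a quotient of $K[x_1,\dots,x_\nu]$ by powers of some of the variables. A \emph{term} is a non-zero monomial of $T$. We compare terms of arbitrary degrees in the pure lexicographic order with $x_1>\dots>x_\nu$. The terms $\ge w$ span an ideal, denoted by $[w]$. A \emph{lex-segment} is a subspace of some $T_t$ spanned by its largest terms, and a \emph{lex ideal} is an ideal whose components are lex-segments.

We write $T=T'[y]$ when the last variable $y$ is subject to no relation. In this case $\gamma_{T,t}(h)$ is the number of terms not divisible by $y$ among the $h$ smallest terms of $T_t$. It is non-decreasing in $h$. For a lex-segment $L\subset T_t$ and $0\le s\le t$, put
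\[
L\langle s\rangle=\{g\in T'_s: gy^{t-s}\in L\}.
\]
These are lex-segments, and $T'_1L\langle s\rangle\subset L\langle s+1\rangle$ for $s<t$. If $L$ has codimension $h$, then $L\langle t\rangle=L\cap T'$ has codimension $\gamma_{T,t}(h)$.

The next lemma is standard for polynomial rings; compare \cite{Gr,CK}.

\begin{lemma}\label{lem:lex}
Let $L\subset T_t$ be a lex-segment. In (ii) and (iii) assume $T=T'[y]$.
\begin{enumerate}[(i)]
\item If $w$ is the least term of $L$, then $T_1L=[w]_{t+1}$.
\item $T_1L=yL\oplus T'_1L\langle t\rangle$.
\item Let $M_s\subset T'_s$, $0\le s\le t$, be lex-segments with $T'_1M_s\subset M_{s+1}$ for $s<t$ and $\sum\dim M_s=\dim L$. Then $L\langle t\rangle\subset M_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $L\ne0$. Let $v>w$ be a term of degree $t+1$. Let $x_i$ be the first variable whose exponents in $v$ and $w$ differ, and $x_j$ the last variable dividing $v$. Then $j\ge i$. Either $v/x_j>w$, or $j=i$ and $v/x_j$ agrees with $w$ in $x_1,\dots,x_i$; in the latter case $v/x_j=w$ by degree. So $v/x_j\in L$, which gives (i) and (ii).

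Suppose (iii) fails. Then the least term $v$ of $L\langle t\rangle$ is not in $M_t$. We claim that $g>v$ for every term $g$ of every $M_s$. Note that $g$ does not divide $v$, since $v\notin M_t$. If $g<v$, let $x_i$ be the first variable in which they differ. Then $g'=\operatorname{lcm}(g,v/x_i)$ is a term smaller than $v$, of degree at least $t$. A term of degree $t$ that is a multiple of $g$ and divides $g'$ lies in $M_t$ and is smaller than $v$. This forces $v\in M_t$, so the claim holds. Hence the $\dim L$ terms $gy^{t-s}$ all lie in $L$ and differ from $v$, which is absurd.
\end{proof}

\begin{definition}
Let $R$ be a standard graded algebra over a field. We call $T$ a \emph{model} of $R$ if they have the same Hilbert function and $\dim R_1V\ge\dim T_1L$ whenever a subspace $V\subset R_t$ and a lex-segment $L\subset T_t$ have the same dimension.
\end{definition}

By Lemma \ref{lem:lex}(i), every homogeneous ideal of $R$ then has the Hilbert function of a lex ideal of $T$.

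\section{Generic sections and Castelnuovo-Mumford regularity}

The \emph{regularity} of a Hilbert function $u$ with polynomial $p$ is the least $\varrho\ge0$ such that $u(s)=p(s)$ for all $s\ge\varrho$. We put $\Delta u(s)=u(s)-u(s-1)$, with $u(-1)=0$.

Let $R$ be a graded quotient of $k[x_1,\dots,x_\nu]$, where $k$ is a field of characteristic zero. Let $k'=k(\lambda_1,\dots,\lambda_\nu)$ with indeterminates $\lambda_i$, and let $\ell=\sum\lambda_ix_i$. The \emph{generic section} of $R$ is $R'=(R\otimes k')/(\ell)$, viewed as a quotient of a polynomial ring in $\nu-1$ variables over $k'$. It will matter that we do not pass to the algebraic closure of $k'$.

For $X\subset\PP^n$ with coordinate ring $A_0$, let $\bar A_{i+1}$ be the generic section of $A_i$, and let $A_{i+1}=\bar A_{i+1}/H^0_{\mathfrak m}(\bar A_{i+1})$, where $\mathfrak m$ is the irrelevant ideal.

\begin{lemma}\label{lem:reg}
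Let $X$ have Hilbert polynomial $p$ and $\reg(X)\le t+1$. Then $H_{A_i}(s)=\Delta^ip(s)$ for all $i$ and all $s\ge t$. Moreover $H_{\bar A_i}(t)\ge\Delta^ip(t)$ for all $i\ge1$, and $\reg(X)=t+1$ if and only if one of these inequalities is strict.
\end{lemma}

\begin{proof}
We have $\reg(X)=\reg A_0+1$ and the standard equalities
\begin{equation}\label{eq:reg}
\reg A_i=\reg\bar A_{i+1}=\max\{\reg A_{i+1},\ \operatorname{end}H^0_{\mathfrak m}(\bar A_{i+1})\},
\end{equation}
where $\operatorname{end}$ denotes the top non-zero degree. The ring $A_i$ has Hilbert polynomial $\Delta^ip$, and it is zero or has positive depth. Since $\reg A_i\le t$, its local cohomology vanishes in degrees $\ge t$. This proves the first assertion. Hence $H_{\bar A_i}(t)-\Delta^ip(t)=\dim H^0_{\mathfrak m}(\bar A_i)_t$, and \eqref{eq:reg} gives the rest.
\end{proof}

The following is a form of Green's restriction theorem. The passage from $T'$ to $T'[y]$ is close to the extension theorem of Caviglia and Kummini \cite{CK}.

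\begin{proposition}\label{prop:green}
Suppose that $R$ has positive depth and that $T'$ is a model of $R'$. Then $T=T'[y]$ is a model of $R$. If $V\subset R_t$ has codimension $h$, then the image of $V\otimes k'$ in $R'_t$ has codimension at most $\gamma_{T,t}(h)$.
\end{proposition}

\begin{proof}
Since $\ell$ is a non-zero-divisor, $R$ and $T$ have the same Hilbert function. For $0\le s\le t$, let $V_s\subset R'_s$ be the image of $\{g:\ell^{t-s}g\in V\otimes k'\}$. Filtering by powers of $\ell$ gives $\sum\dim V_s=\dim V$. The derivations $\partial_i=\partial/\partial\lambda_i$ preserve $V\otimes k'$, and for $s<t$
\[
\partial_i(\ell^{t-s}g)=\ell^{t-s-1}\big((t-s)x_ig+\ell\,\partial_ig\big).
\]
Therefore $R'_1V_s\subset V_{s+1}$.

Let $M_s\subset T'_s$ and $L\subset T_t$ be the lex-segments of dimensions $\dim V_s$ and $\dim V$. Since $T'$ is a model, $T'_1M_s\subset M_{s+1}$. Lemma \ref{lem:lex}(iii) gives $L\langle t\rangle\subset M_t$, which is the second assertion. Finally, by Lemma \ref{lem:lex}(ii),
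\[
\dim R_1V\ge\dim V+\dim R'_1V_t\ge\dim L+\dim T'_1L\langle t\rangle=\dim T_1L.\qedhere
\]
\end{proof}

\section{Growth of Hilbert functions on the ambient scheme}

Fix $Y\in\Y$. Let $R^{(N)}$ be its coordinate ring and $R^{(\nu-1)}$ the generic section of $R^{(\nu)}$. Let $k_\nu$ be the ground field of $R^{(\nu)}$, and $Y^{(\nu)}=\Proj R^{(\nu)}$. For $c\le\nu\le N$, let $B^{(\nu)}$ be the subring of $B$ generated by $x_1,\dots,x_\nu$.

In case (H), we write $H_\nu$ and $P_\nu$ for the Hilbert function and polynomial of a hypersurface ring of degree $d$ in $\nu$ variables. Thus $P_1=0$, $P_2=d$, $\Delta P_\nu=P_{\nu-1}$, and $H_\nu(s)=P_\nu(s)$ for $s\ge d$. The hypothesis on the singular locus enters through the next lemma.

\begin{lemma}\label{lem:K}
In case (H), let $2\le\nu\le c$. The Hilbert polynomial of every coherent sheaf on $Y^{(\nu)}$ is an integer combination of $P_2,\dots,P_\nu$.
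\end{lemma}

\begin{proof}
Put $\mu=2c-1$. The first $N-\mu$ generic hyperplanes have no common point on the singular locus of $Y$. So $Y^{(\mu)}$ is smooth by Bertini's theorem, and its Grothendieck group $G_0$ of coherent sheaves is generated by vector bundles.

The subscheme $\{\sum\lambda_ix_i=0\}$ of $Y^{(j)}\times\mathbb A^j$ is a vector bundle over $Y^{(j)}$, and its generic fibre over $\mathbb A^j$ is $Y^{(j-1)}$. Pull-back to a vector bundle is bijective on $G_0$ \cite[\S7, Proposition 4.1]{Q}. Restriction to the generic fibre is surjective on $G_0$, because coherent sheaves extend. Hence $G_0(Y^{(\nu)})$ is generated by restrictions of vector bundles $E$ on $Y^{(\mu)}$. It is thus enough to treat the polynomials $\Delta^{\mu-\nu}\chi(E(z))$.

By descending to a finitely generated field, we may assume that $E$ is a vector bundle on a smooth complex hypersurface $Z\subset\PP=\PP^{2c-2}_{\mathbb C}$. Our polynomial is $\chi(E|_W(z))$, where $W\subset Z$ is a smooth linear section of dimension $\nu-2$. By the Lefschetz theorem \cite[Theorem 7.4]{Mi}, $\pi_i(\PP,Z)=0$ for $i\le2c-3$. So, for a CW complex $D$ of real dimension at most $2c-4$, the map of sets of homotopy classes $[D,Z]\to[D,\PP]$ is bijective.

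Taking for $D$ the skeleton $\PP^{c-2}$ of $\PP$, we get $g:\PP^{c-2}\to Z$ homotopic in $\PP$ to the inclusion. By cellular approximation, $W\to\PP$ is homotopic to a map $g':W\to\PP^{c-2}$. Taking $D=W$, we see that $g\circ g'$ is homotopic to the inclusion $W\to Z$. So $E|_W$ is topologically a pull-back from $\PP^{c-2}$, whose topological $K$-group is generated by the powers of $\mathcal O(1)$. Therefore the Chern character of $E|_W$ is an integer combination of those of the $\mathcal O_W(j)$. By Hirzebruch-Riemann-Roch, $\chi(E|_W(z))$ is an integer combination of the $P_\nu(z+j)$, and hence of the $\Delta^iP_\nu$.
\end{proof}

\begin{proposition}\label{prop:model}
For $c\le\nu\le N$, the ring $B^{(\nu)}$ is a model of $R^{(\nu)}$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:green} it suffices to treat $\nu=c$.

\emph{Case} (CI). The ring $R^{(c)}$ is an Artinian complete intersection of degrees $d_1,\dots,d_c$. By \cite{OAI}, over a field of characteristic zero a homogeneous ideal containing a regular sequence of these degrees has the Hilbert function of a monomial ideal containing $x_1^{d_1},\dots,x_c^{d_c}$. By \cite{CL}, every homogeneous ideal of $B^{(c)}$ has the Hilbert function of a lex ideal. Apply these facts to the ideal generated by $V$. (If $Y=F$, then $R^{(c)}\cong B^{(c)}\otimes k_c$ and \cite{CL} suffices.)

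\emph{Case} (H). For $\nu\le c$ put $B^{(\nu)}=K[x_1,\dots,x_\nu]/(x_\nu^d)$. We show by induction on $\nu$ that this is a model of $R^{(\nu)}$, the case $\nu=1$ being clear. Let $2\le\nu\le c$. By Proposition \ref{prop:green}, the ring
\[
C^{(\nu)}=B^{(\nu-1)}[x_\nu]=K[x_1,\dots,x_\nu]/(x_{\nu-1}^d)
\]
is a model of $R^{(\nu)}$. Let $0\ne V\subset R^{(\nu)}_t$ have codimension $h$. Let $L\subset C^{(\nu)}_t$ and $L'\subset B^{(\nu)}_t$ be the lex-segments of codimension $h$.

\emph{Step 1: comparison of $L$ and $L'$.} Group the terms of degree $t$ according to their factor $w$ in $x_1,\dots,x_{\nu-2}$. In both rings the group of $w$ has $H_2(t-\deg w)$ elements. So the least terms of $L$ and $L'$ have the same factor $w=x_{i_0}\cdots x_{i_{e-1}}$, with $i_0\le\dots\le i_{e-1}\le\nu-2$, and the same number $b$ of terms lie below them in their group. The terms of the lower groups are the products of $x_{i_0}\cdots x_{i_{j-1}}$, for $0\le j<e$, with a term in the variables after $x_{i_j}$. Thus
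\begin{equation}\label{eq:exp}
h=b+\sum_{j<e}H_{\nu-i_j}(t-j),\qquad 0\le b<H_2(t-e).
\end{equation}
Put $h^+=b+\sum_{j<e}H_{\nu-i_j}(t+1-j)$ and $s=t-e$. The least term of $L$ is $wx_{\nu-1}^bx_\nu^{s-b}$. That of $L'$ is $wx_{\nu-1}^{s-l}x_\nu^l$, with $l=\min\{s,d-1\}-b$. By Lemma \ref{lem:lex}(i), $C^{(\nu)}_1L$ has codimension $h^+$. In the group of $w$, the terms outside $B^{(\nu)}_1L'$ are those in which $x_\nu$ has exponent greater than $l+1$. So $B^{(\nu)}_1L'$ has codimension $h^+-1$ if $b>0$ and $s\ge d-1$, and codimension $h^+$ otherwise. It therefore suffices to exclude the case
\[
0<b<d,\qquad t-e\ge d-1,\qquad\codim R^{(\nu)}_1V=h^+.
\]
Assume that it occurs. Then $t-j\ge d$ for $j<e$. So $h=q(t)$ and $h^+=q(t+1)$, where
\[
q(z)=b+\sum_{j<e}P_{\nu-i_j}(z-j).
\]

\emph{Step 2: restrictions of $V$.} Let $I\subset k_\nu[x_1,\dots,x_\nu]$ be generated by the forms of degree $t$ whose classes lie in $V$. Let $\ell_1,\dots,\ell_{\nu-1}$ be the successive generic linear forms. Let $h_i$ be the Hilbert function, over $k_1$, of the quotient by $I+(\ell_1,\dots,\ell_i)$. We claim that $h_i(t)\le\Delta^iq(t)$ for $0\le i\le\nu-1$.

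Among the $h$ smallest terms of $C^{(\nu)}_t$, the $b$ terms in the group of $w$ are divisible by $x_\nu$. Hence
\[
\gamma_{C^{(\nu)},t}(h)=\sum_{j<e}H_{\nu-1-i_j}(t-j)=\Delta q(t).
\]
The summands with $i_j=\nu-2$ vanish. If $\nu>2$, the others form an expansion \eqref{eq:exp} for $\nu-1$ with $b=0$, so the computation can be repeated. Proposition \ref{prop:green} and the monotonicity of $\gamma$ now give the claim. In particular $h_{\nu-1}(t)=0$.

\emph{Step 3: persistence.} Since $h_i(t+1)\le h_i(t)+h_{i+1}(t+1)$, we obtain
\[
q(t+1)=h^+\le h_0(t+1)\le\sum_{i=0}^{\nu-2}h_i(t)\le\sum_{i=0}^{\nu-2}\Delta^iq(t)=q(t+1).
\]
So the three inequalities are equalities. By the first, $I_{t+1}$ contains all the multiples of degree $t+1\ge d$ of the equation of $Y^{(\nu)}$. Hence $I$ defines a subscheme $Z\subset Y^{(\nu)}$. By the second, multiplication by $\ell_{i+1}$ is injective in degree $t$ modulo $I+(\ell_1,\dots,\ell_i)$, for $0\le i\le\nu-2$.

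These ideals are generated in degrees $\le t$, and $h_{\nu-1}(t)=0$. These facts and the injectivity are the hypotheses of the Bayer-Stillman criterion \cite[Theorem 1.10]{BS}, so every $I+(\ell_1,\dots,\ell_i)$ is $t$-regular. Hence $h_i(t)=\Delta^ip_Z(t)$ for all $i$, where $p_Z$ is the Hilbert polynomial of $Z$. The third equality now gives $p_Z=q$.

By Lemma \ref{lem:K}, the constant $b$ is an integer combination of $P_2,\dots,P_\nu$. These polynomials have distinct degrees and $P_2=d$. So $d$ divides $b$, a contradiction.
\end{proof}

\section{Periodic lifting}

\begin{definition}
Let $\nu\ge c$. In case (H), a monomial ideal $I\subset B^{(\nu)}$ is \emph{liftable} if $x_c^{d-1}w\in I$ implies $x_i^{d-1}w\in I$, for every $i<c$ and every term $w$ not involving $x_c$. In case (CI), every monomial ideal is called liftable.
\end{definition}

The condition is checked degree by degree, and it holds for lex-segments. It is preserved by extension from $B^{(\nu)}$ to $B^{(\nu+1)}$. Put $Q=K[x_{c+1},\dots,x_N]$, and let $K[F]$ be the coordinate ring of $F$.

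\begin{theorem}[Periodic lifting]\label{th:lift}
For every liftable ideal $I\subset B$ there is a homogeneous ideal $\tilde I\subset K[F]$ such that $K[F]/\tilde I\cong B/I$ as graded $Q$-modules.
\end{theorem}

\begin{proof}
In case (CI) take $\tilde I=I$. In case (H), after rescaling $x_{c+1},\dots,x_\sigma$, the equation of $F$ is $f=\sum_{i\le c}(x_i^d-y_i^d)$. Here $y_i=x_{c+i}$ if $c+i\le\sigma$, and $y_i=0$ otherwise. Let $\zeta$ be a primitive $d$-th root of unity. For $\alpha\in\mathbb N^N$ put
\[
x^{[\alpha]}=\prod_{i\le c}\ \prod_{j=0}^{\alpha_i-1}(x_i-\zeta^jy_i)\cdot\prod_{i>c}x_i^{\alpha_i}.
\]
The leading monomial of $x^{[\alpha]}$ is $x^\alpha$, so these forms are a basis of $S$. Any $d$ consecutive factors $x_i-\zeta^jy_i$ have product $x_i^d-y_i^d$. Denoting the unit vectors by $\mathbf e_i$, we get
\begin{align*}
f\,x^{[\alpha]}&=\textstyle\sum_{i\le c}x^{[\alpha+d\mathbf e_i]},\\
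x_i\,x^{[\alpha]}&=x^{[\alpha+\mathbf e_i]}&&(i>c),\\
x_i\,x^{[\alpha]}&=x^{[\alpha+\mathbf e_i]}+\zeta^{\alpha_i}y_i\,x^{[\alpha]}&&(i\le c).
\end{align*}
By the first identity, the $x^{[\alpha]}$ with $\alpha_c<d$ span $K[F]$. They are a basis, because $K[F]$ and $B$ have the same Hilbert function. By the second identity, $x^\alpha\mapsto x^{[\alpha]}$ is an isomorphism of graded $Q$-modules $B\to K[F]$. Let $\tilde I$ be the image of $I$.

By the third identity, $\tilde I$ is an ideal provided that $x^{[\alpha+\mathbf e_i]}\in\tilde I$ for all terms $x^\alpha\in I$ and all $i\le c$. This is clear unless $i=c$ and $\alpha_c=d-1$. In that case put $\beta=\alpha-(d-1)\mathbf e_c$. In $K[F]$ we have
\[
x^{[\alpha+\mathbf e_c]}=-\sum_{i<c}x^{[\beta+d\mathbf e_i]},
\]
and $x_i^dx^\beta\in I$ for $i<c$ because $I$ is liftable.
\end{proof}

\begin{corollary}\label{cor:lift}
Let $J\subset B^{(N-1)}$ be a proper liftable ideal. There is a subscheme $X_J\subset F$ with $\Delta H_{X_J}=H_{B^{(N-1)}/J}$. If $B/JB$ is a finite $Q$-module, then $\reg(X_J)=\reg(B/JB)+1$.
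\end{corollary}

\begin{proof}
Apply the theorem to $I=JB$. The variable $x_N\in Q$ is a non-zero-divisor modulo $I$, hence modulo $\tilde I$. So $\tilde I$ is saturated, and it defines $X_J$. If the two quotients are finite over $Q$, their local cohomology can be computed over $Q$, so they have the same regularity.
\end{proof}

\section{Minimal functions}

In this section there is no restriction on the dimension. Let $u$ be the Hilbert function of a $\Y$-scheme. Then $\Delta u$ is the Hilbert function of a quotient of $R^{(N-1)}$. By Proposition \ref{prop:model}, it is the Hilbert function of $B^{(N-1)}/J(u)$ for a lex ideal $J(u)$.

Given $\tau\ge0$, let $L\subset B_\tau$ be the lex-segment of codimension $u(\tau)$, and put
\[
u^\tau(s)=\begin{cases}
u(s),&\text{if }s\ge\tau,\\
\#\{\text{terms }w\in B_s: wx_N^{\tau-s}\notin L\},&\text{if }s\le\tau.
\end{cases}
\]
These functions play the role of the minimal functions of \cite{CLMR}.

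\begin{proposition}\label{prop:min}
The function $u^\tau$ is the Hilbert function of a subscheme of $F$. If $v$ is the Hilbert function of a $\Y$-scheme and $v(\tau)\ge u(\tau)$, then $v(s)\ge u^\tau(s)$ for all $s\le\tau$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:lex}(iii), with $M_s=J(u)_s$, gives $L\langle\tau\rangle\subset J(u)_\tau$. So the spaces $L\langle s\rangle$ for $s\le\tau$ and $J(u)_s$ for $s>\tau$ form a proper lex ideal $J$. The scheme $X_J$ has Hilbert function $u^\tau$.

By Proposition \ref{prop:model}, $v=H_{B/I}$ for a lex ideal $I$, and $I_\tau\subset L$. Every term $w\in I_s$ with $s\le\tau$ then satisfies $wx_N^{\tau-s}\in L$. This proves the inequality.
\end{proof}

\begin{corollary}\label{cor:min}
Every non-empty $S(p,\varrho)$ has a least Hilbert function for the pointwise order.
\end{corollary}

\begin{proof}
If $\varrho=0$ there is only one function. Otherwise choose $u$ with $u(\varrho-1)$ least, and take $u^{\varrho-1}$.
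\end{proof}

\section{Minimal Castelnuovo-Mumford regularity}

Here $p\ne0$ is integer-valued and $\deg p\le n-c$, so that $\Delta^{N-c}p=0$. When $(G_t)$ holds, we put
\[
\delta_i(t)=\gamma_{i,t}\big(\Delta^ip(t)\big)-\Delta^{i+1}p(t)\ge0\qquad(0\le i\le n-c).
\]

\begin{proposition}\label{prop:nec}
If a $\Y$-scheme $X$ has Hilbert polynomial $p$ and $\reg(X)\le t+1$, then $(G_t)$ holds, and
\[
0\le H_{\bar A_{i+1}}(t)-\Delta^{i+1}p(t)\le\delta_i(t)\qquad(0\le i\le n-c).
\]
\end{proposition}

\begin{proof}
The ring $A_i$ is a quotient of $R^{(N-i)}$, and $H_{A_i}(t)=\Delta^ip(t)$ by Lemma \ref{lem:reg}. In particular these numbers are non-negative, and $p(t)\le\dim B_t$. Since $B^{(N-i-1)}$ is a model of $R^{(N-i-1)}$, Lemma \ref{lem:reg} and Proposition \ref{prop:green} give
\[
\Delta^{i+1}p(t)\le H_{\bar A_{i+1}}(t)\le\gamma_{i,t}\big(\Delta^ip(t)\big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:build}
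Assume $(G_t)$. For $0\le i\le N-c$ there are liftable ideals $I_i\subset B^{(N-i)}$, with $I_{N-c}=(1)$, such that:
\begin{enumerate}[(a)]
\item $(I_i)_t$ is a lex-segment, and $(I_i)_s$ has codimension $\Delta^ip(s)$ for all $s\ge t$;
\item for $i<N-c$ we have $I_i=J_{i+1}B^{(N-i)}$, where $J_{i+1}\subset I_{i+1}$ is a liftable ideal, and $I_{i+1}/J_{i+1}$ is zero in degrees $>t$ and has dimension $\delta_i(t)$ in degree $t$;
\item $\reg(B^{(N-i)}/I_i)\le t$, with equality if and only if $\delta_j(t)>0$ for some $j\ge i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use descending induction on $i$. By $(G_t)$ there is a lex-segment $L\subset B^{(N-i)}_t$ of codimension $\Delta^ip(t)$. Define
\[
(J_{i+1})_s=L\langle s\rangle\quad(s\le t),\qquad (J_{i+1})_s=(I_{i+1})_s\quad(s>t).
\]
The lex-segment $L\langle t\rangle$ is contained in the lex-segment $(I_{i+1})_t$, with codimension $\delta_i(t)$. So $J_{i+1}$ is an ideal, and it is liftable. The ideal $I_{i+1}$ is saturated, since it is the unit ideal or its last variable is a non-zero-divisor modulo it. Hence it is the saturation of $J_{i+1}$. Defining $I_i=J_{i+1}B^{(N-i)}$, we get (b).

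We have $(I_i)_t=L$. For $s>t$, the first difference of the Hilbert function of $B^{(N-i)}/I_i$ is $\Delta^{i+1}p(s)$. This gives (a). Finally, as in \eqref{eq:reg},
\[
\reg(B^{(N-i)}/I_i)=\max\{\reg(B^{(N-i-1)}/I_{i+1}),\ \operatorname{end}(I_{i+1}/J_{i+1})\},
\]
which gives (c).
\end{proof}

By (b), $J_1$ contains $B^{(c)}_{t+1}$. So $B/I_0$ is a finite $Q$-module.

\begin{proof}[Proof of Theorem B]
Both conditions are necessary by Proposition \ref{prop:nec} and Lemma \ref{lem:reg}, since $\bar A_i=0$ for $i>N-c$. They are sufficient by Proposition \ref{prop:build} and Corollary \ref{cor:lift} applied to $J_1$.
\end{proof}

Next we prescribe the Hilbert function in low degrees, in the spirit of the ideal graft of \cite{CLMR}.

\begin{proposition}\label{prop:graft}
Let $u$ be the Hilbert function of a scheme in $S(p,\varrho)$. Suppose that $t\ge\varrho$, that $(G_t)$ holds, and that $\Delta u(t)\ge\Delta p(t)$. Then there is $X\subset F$ with $H_X=u$ and $\reg(X)\le t+1$. If $\delta_i(t)>0$ for some $i\ge1$, then $\reg(X)=t+1$.
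\end{proposition}

\begin{proof}
Put $J_s=J(u)_s$ for $s\le t$ and $J_s=(I_1)_s$ for $s>t$. The hypothesis on $\Delta u(t)$ gives $J(u)_t\subset(I_1)_t$. So $J$ is a liftable ideal with saturation $I_1$, and it contains $B^{(c)}_{t+1}$. Its quotient has Hilbert function $\Delta u$, because $\Delta u(s)=\Delta p(s)$ for $s>t$. By Corollary \ref{cor:lift}, $X=X_J$ has Hilbert function $u$, and
\[
\reg(X)-1=\max\{\reg(B^{(N-1)}/I_1),\ \operatorname{end}(I_1/J)\}.
\]
Now apply Proposition \ref{prop:build}(c).
\end{proof}

\begin{proof}[Proof of Theorem A]
(ii) Let $X$ be a $\Y$-scheme with Hilbert function $u$ and regularity $t+1$. Clearly $t+1\ge m_p$. By Lemma \ref{lem:reg}, $t\ge\varrho$ and $\Delta u(t)\ge\Delta p(t)$. If $t=\varrho\ge1$, this says $u(\varrho-1)\le p(\varrho-1)$, so $\varepsilon_u=0$. Thus $t\ge\varrho+\varepsilon_u$ in all cases.

Conversely, let $t+1=\max\{m_p,\varrho+1+\varepsilon_u\}$. Then $(G_t)$ holds by Theorem B. If $t\ge1$, then $u(t)=p(t)$ and $u(t-1)\le p(t-1)$, so $\Delta u(t)\ge\Delta p(t)$. If $t=0$, then $(G_0)$ gives $\Delta p(0)\le1=\Delta u(0)$. By Proposition \ref{prop:graft}, $m_u=t+1$, and this value is attained on $F$.

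(i) Let $u$ be the least function given by Corollary \ref{cor:min}. It has the least value of $\varepsilon_u$, so $m_u=m_p^\varrho$ by (ii).

(iii) Let $t\ge m_u$. Then $(G_t)$ holds, and $\Delta u(t)=\Delta p(t)$ because $t>\varrho$. If $\delta_i(t)>0$ for some $i\ge1$, the regularity $t+1$ occurs on $F$ by Proposition \ref{prop:graft}.

Suppose instead that $\delta_i(t)=0$ for all $i\ge1$. By Proposition \ref{prop:nec} and Lemma \ref{lem:reg}, no $\Y$-scheme with Hilbert function $u$ has regularity $t+1$. By Proposition \ref{prop:build}(c), for $1\le i\le n-c$ the ideal $I_i$ is generated in degrees $\le t$. So $(I_i)_{t+1}$ is a lex-segment, of codimension $\Delta^ip(t+1)$. Its intersection with $B^{(N-i-1)}$ is $(I_{i+1})_{t+1}$, of codimension $\Delta^{i+1}p(t+1)$. Hence $\delta_i(t+1)=0$ for all $i\ge1$. By induction on $t$, no regularity $\ge t+1$ occurs.
\end{proof}

The formula for $m_u$ gives at once the extension of \cite[Theorem B]{CLMR}.

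\begin{corollary}\label{cor:B}
Let $S(p,\varrho)$ and $S(p,\varrho')$ be non-empty. If $\varrho<\varrho'$, then $m_p^\varrho\le m_p^{\varrho'}$. If $\varrho<m_p-1$, then $m_p^\varrho=m_p$. If $\varrho\ge m_p-1$, then $m_p^\varrho\in\{\varrho+1,\varrho+2\}$.
\end{corollary}

\section{Above the middle dimension}

\begin{proof}[Proof of Theorem C]
We are in case (H) with $\sigma=N$, and the hypotheses imply $r\ge3$. Put $e=\binom{a+1}2$. For general linear forms $\ell_i$, let $W$ be defined by
\[
(\ell_1,\ell_2)^a+(\ell_3,\dots,\ell_{n-r-1}).
\]
It is arithmetically Cohen-Macaulay, of dimension $r+1$ and degree $e$. It spans a $\PP^{r+3}$, in which it has no equation of degree less than $a$. The scheme $X=W\cap F$ is arithmetically Cohen-Macaulay with Hilbert series
\[
\frac{(1+2\xi+\dots+a\xi^{a-1})(1+\xi+\dots+\xi^{d-1})}{(1-\xi)^{r+1}}.
\]
So $\reg(X)=a+d-1$, and $u=H_X$ has regularity $\varrho=a+d-2-r$. Let $p$ be its Hilbert polynomial. Then $m_p^\varrho\le a+d-1$.

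Put $\tau=\varrho-1$, and let $E$ be the Hilbert function of a polynomial ring in $r+3$ variables. Since $\tau+r+2=a+d-1\ge e(r+2)$, we have
\[
H_W(\tau)\le e\binom{\tau+r+1}{r+1}\le\binom{\tau+r+2}{r+2}=E(\tau).
\]
Since $\tau-d<a$, we also have $H_W(\tau-d)\ge E(\tau-d)$. Hence
\[
u(\tau)=H_W(\tau)-H_W(\tau-d)\le E(\tau)-E(\tau-d).
\]
It follows that the $u(\tau)$ smallest terms of $B_\tau$ involve only the last $r+3$ variables. So $u^\tau(1)\le r+3$. By Proposition \ref{prop:min}, $u^\tau$ is the Hilbert function of a scheme in $S(p,\varrho)$. Therefore the least function $v$ of $S(p,\varrho)$, which exists by Corollary \ref{cor:min}, satisfies $v(1)\le r+3$.

Let $X'$ have Hilbert function $v$ and lie on a smooth hypersurface $Y=\{f=0\}$ of degree $d$. Then $X'$ lies in a linear space $\Lambda$ of dimension $r+2$. Consider the common zeros in $\Lambda$ of the partial derivatives of $f$ along $\Lambda$. The remaining $n-r-2$ partial derivatives have no common zero on this set. So its dimension is at most $n-r-3$, which is less than $r-2$. A general $\PP^4\subset\Lambda$ therefore avoids it, and by Bertini's theorem it meets $Y$ in a smooth threefold.

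The two-dimensional part of $X'\cap\PP^4$ is a divisor of degree $ed$ on this threefold. By the Lefschetz theorem on Picard groups, it is cut out by a form of degree $e$. So a general plane of $\Lambda$ meets $X'$ in a complete intersection of type $(e,d)$, whose regularity is $e+d-1$. General linear sections do not increase the regularity. Hence
\[
\reg(X')\ge e+d-1=(a+d-1)+\binom a2\ge m_p^\varrho+\binom a2.\qedhere
\]
\end{proof}

\appendix
\section{Examples}

By Theorem B, $(G_t)$ implies $(G_{t+1})$. So two consecutive values of $t$ suffice to certify $m_p$.

\begin{example}
For $c=d=1$ and $t\ge1$, the map $\gamma_{i,t}$ is Green's operator: it sends a binomial expansion $\sum\binom{k_j}j$ in base $t$ to $\sum\binom{k_j-1}j$. Take $p(z)=6z^2-18z+37$ in $\PP^4$. At $t=6$ the values of $p$, $\Delta p$, $\Delta^2p$ are $145$, $48$, $12$. Since $\gamma_{0,6}(145)=50$ and $\gamma_{1,6}(48)=12$, condition $(G_6)$ holds. At $t=5$ we have $\Delta p(5)=36$ and $\gamma_{1,5}(36)=11<12$. So $m_p=7$, as found recursively in \cite{CLMR}.
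\end{example}

\begin{example}\label{ex:quadric}
Let $p(z)=21z-49$. In $\PP^4$ we have $p(4)=35$ with $\gamma_{0,4}(35)=15$, and $p(5)=56$ with $\gamma_{0,5}(56)=21$. So the minimal regularity is $6$.

For the smooth quadric of $\PP^4$ we have $B=K[x_1,\dots,x_5]/(x_3^2)$. Group the terms by the exponent of $x_1$, and then by that of $x_2$. This gives
\begin{align*}
p(6)&=77=49+11+9+7+1,&\gamma_{0,6}(77)&=13+2+2+2=19,\\
p(7)&=98=64+13+11+9+1,&\gamma_{0,7}(98)&=15+2+2+2=21.
\end{align*}
So $(G_6)$ fails and $(G_7)$ holds, and the minimal regularity is $8$.
\end{example}

\end{document}
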